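\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reformulation}[theorem]{Reformulation}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}[1]{\{0,1\}^{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\sharpp}{\ensuremath{\#\mathbf{P}}}
\newcommand{\npsp}{\ensuremath{\mathbf{NP}^{\#\mathbf{P}}}}
\newcommand{\spsp}{\ensuremath{\#\mathbf{P}^{\#\mathbf{P}}}}
\newcommand{\conpsp}{\ensuremath{\mathbf{coNP}^{\#\mathbf{P}}}}
\newcommand{\conpspsp}{\ensuremath{\mathbf{coNP}^{\#\mathbf{P}^{\#\mathbf{P}}}}}
\newcommand{\edp}{\textnormal{\textsc{Decide}-$\eps$-\textsc{DP}}}
\newcommand{\eddp}{\textnormal{\textsc{Decide}-$\eps,\delta$-\textsc{DP}}}
\newcommand{\ems}{\textnormal{\textsc{E-Maj-Sat}}}

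\title{Verifying Loop-Free Programs as Differentially Private:\\
A Direct Proof of Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Gaboardi, Nissim and Purser that deciding
$\eps$-differential privacy of a randomized Boolean circuit is
\conpsp-complete. Their lower bound rests on the \npsp-completeness of
\ems, and through it on Tor\'an's characterization of \npsp. We give a
short proof from the definition of the class that needs neither result. One
identity, $\Ex[XX']=\Ex[X]^2$ for independent copies $X,X'$, checks all the
oracle answers of a computation at once and supplies the coin for randomized
response. The proof works with one input bit or with one output bit, and for
every fixed rational $e^\eps>1$. Finally, we use the same coin twice to show
that deciding $(\eps,\delta)$-differential privacy is \conpspsp-complete,
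which closes a gap left in their paper.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} limits how much the output distribution of
a program can depend on one person's data. Arguments that a program has this
property are easy to get wrong~\cite{LSL}, so one would like to check it
mechanically. Gaboardi, Nissim and Purser~\cite{GNP} determined the cost of
doing so for loop-free Boolean programs, modeled as randomized circuits.
Their main theorem says that deciding $\eps$-differential privacy is
\conpsp-complete.

The upper bound in this theorem is easy. The lower bound, traced back to the
definition of the class, has three stages.
\begin{enumerate}
\item The adaptive oracle calls of an \npsp{} machine are replaced by a
single threshold test. This is a theorem of Tor\'an~\cite{Toran}. In
Monniaux's elementary proof~\cite{Monniaux}, the machine guesses the answers,
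one gadget packs all the counts into the digits of a single count, and a
second gadget, applied in two cases, turns an equality into an inequality.
\item The threshold test is encoded as a Boolean formula with threshold
exactly one half. This gives the completeness of \ems~\cite{LGM,CDM}, which
asks if some $x$ makes $\phi(x,y)$ true for most $y$.
\item The formula is used to bias the coin of randomized response~\cite{GNP}.
\end{enumerate}
The third stage is short, and it is the one carried out in~\cite{GNP}. The
work of removing the oracle lies in the two stages that are cited there.

In this paper we replace those two stages by the computation of one
expectation. The error in a claimed \sharpp{} value has an unbiased estimator
that looks at one random witness. The product of two independent estimates
therefore has the squared error as its mean. Summing over the queries tests
all the answers together, and the sum can be used directly as the bias of a
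coin. No formula is built and no counts are packed.

\subsection{Contributions}

We call the case $\delta=0$ \emph{pure} differential privacy and the general
case \emph{approximate} differential privacy.

\begin{itemize}
\item \textbf{A direct proof for pure differential privacy.} We prove
\conpsp-completeness (Theorem~\ref{thm:pure}). The only outside fact we use
is that polynomial-time algorithms compile into circuits. As in~\cite{GNP},
hardness holds with a single input bit, and also with a single output bit.
A rounding step extends it to every fixed rational $e^\eps>1$.

\item \textbf{The exact complexity of approximate differential privacy.}
In~\cite{GNP} this problem is shown to be \conpsp-hard and to lie in
\conpspsp. As a by-product of our proof, we show that it is complete for the
larger class (Theorem~\ref{thm:approx}). This part is not needed for
Theorem~\ref{thm:pure}.
\end{itemize}

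\section{Preliminaries}

\subsection{Probabilistic circuits}

A \emph{probabilistic circuit} $\psi$ is a Boolean circuit over
$\{\wedge,\vee,\neg\}$ that maps an input $x\in\zo{n}$ and random bits
$r\in\zo{m}$ to an outcome $\psi(x,r)\in\zo{\ell}$. We write $\psi(x)$ for
the outcome when $r$ is uniform. Following~\cite{GNP}, we take these circuits
as the model of loop-free programs.

We describe circuits by algorithms. Given a fixed polynomial-time algorithm
and an input length $N$, a circuit that agrees with the algorithm on inputs
of that length can be constructed in time polynomial in
$N$~\cite[Chapter~6]{AB}. All our reductions are polynomial-time many-one
reductions.

\subsection{Problems of deciding differential privacy}

An input is an array of records of equal length. Two inputs are
\emph{neighboring} when they differ in at most one record. Our lower bounds
use one-bit records, and our upper bounds allow any length.

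\begin{definition}[\cite{DMNS,DKMMN}]
A circuit $\psi$ is \emph{$(\eps,\delta)$-differentially private} when
\[
\Pr[\psi(x)\in E]\le e^\eps\Pr[\psi(x')\in E]+\delta
\]
holds for every neighboring pair $x,x'$ and every $E\subseteq\zo{\ell}$. For
$\delta=0$ we say that it is \emph{$\eps$-differentially private}.
\end{definition}

\begin{definition}
An instance of \eddp{} consists of a circuit $\psi$ and rationals
$e^\eps=u/v$ and $\delta$, written as quotients of binary integers. The
question is whether $\psi$ is $(\eps,\delta)$-differentially private.
\edp{} is the restriction to $\delta=0$.
\end{definition}

\subsection{The classes \conpsp{} and \conpspsp}

A function $f$ is in \sharpp{} if
\begin{equation}\label{eq:sharp}
f(q)=\bigl|\{r\in\zo{h(|q|)}: V(q,r)=1\}\bigr|
\end{equation}
for some polynomial $h$ and polynomial-time predicate $V$. Allowing $V$ an
oracle for a \sharpp{} function gives the class \spsp.

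We view a nondeterministic machine as a deterministic one that receives, with
its input $y$, a \emph{choice string} $c\in\zo{s}$, where $s$ is a polynomial
in $|y|$. A language $L$ is in \conpsp{} if there is such a machine $M$,
running in polynomial time with an oracle $f\in\sharpp$, for which
\[
y\in L \iff \text{no choice string makes $M$ accept $y$}.
\]
We say that $M$ \emph{refutes} $L$. Taking $f\in\spsp$ instead gives
\conpspsp.

\section{The complexity of deciding pure differential privacy}

This section proves the following theorem.

\begin{theorem}[Gaboardi, Nissim and Purser~\cite{GNP}]\label{thm:pure}
\edp{} is complete for \conpsp.
\end{theorem}

When $\delta=0$ it suffices to test single outcomes, since the inequality for
an event is the sum of the inequalities for its elements.

\subsection{\edp{} is in \conpsp}\label{sec:upper}

The count $N_x(o)=|\{r:\psi(x,r)=o\}|$ is a \sharpp{} function of
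$(\psi,x,o)$. To refute privacy, guess neighboring $x,x'$ and an outcome $o$,
make two queries, and accept if $vN_x(o)>uN_{x'}(o)$.

\subsection{\conpsp-hardness of \edp}\label{sec:hard}

Let $M$ be a nondeterministic polynomial-time machine with an oracle $f$ as
in~\eqref{eq:sharp}, and let $y$ be its input. We clock $M$ so that its time
bound holds even when it is given wrong answers. Choose a polynomial
$t=t(|y|)$ that exceeds the number of queries, and exceeds $h(|q|)$ for every
string $q$ that can be written within the time bound. Then every true answer
fits in $t$ bits. By adding dummy queries, we assume that $M$ asks exactly
$t$ of them.

A \emph{transcript} is any string $w=(c,a_1,\dots,a_t)$ of length $k=s+t^2$,
read as a choice string followed by $t$ integers of $t$ bits each. Running
$M$ with choices $c$, and answering its $i$th query with $a_i$, needs no
oracle. It produces queries $q_1,\dots,q_t$ and a verdict $\acc(w)\in\{0,1\}$,
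where $1$ means acceptance. Call $w$ \emph{valid} if $\acc(w)=1$ and
$a_i=f(q_i)$ for all $i$. Since $c,a_1,\dots,a_{i-1}$ determine $q_i$, each
$c$ has exactly one correct sequence of answers. So valid transcripts
correspond one-to-one to accepting choice strings.

\begin{lemma}\label{lem:coin}
Let $B=8^t$. Given $y$ and $w$, one can toss a coin $b\in\{0,1\}$, in
polynomial time and without an oracle, such that $p_w=\Pr[b=1]$ satisfies
\[
p_w=\frac14-\frac1{4B}\quad\text{if $w$ is valid,}
\qquad\qquad
\frac14\le p_w\le\frac12\quad\text{otherwise.}
\]
\end{lemma}

\begin{proof}
For $r\in\zo{t}$ put $d_i(r)=2^{h(|q_i|)}\,V(q_i,r)-a_i$, where $V$ is given
only the first $h(|q_i|)$ bits of $r$. Then $|d_i(r)|<2^t$, and
by~\eqref{eq:sharp} the mean of $d_i$ is $f(q_i)-a_i$. Draw $r,r'$ uniformly
and independently, and compute
\[
S=\acc(w)-\sum_{i=1}^t d_i(r)\,d_i(r').
\]
We have $|S|\le 1+t4^t\le B$, and by independence
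\begin{equation}\label{eq:key}
\Ex[S]=\acc(w)-\sum_{i=1}^t\bigl(f(q_i)-a_i\bigr)^2 .
\end{equation}
The errors $f(q_i)-a_i$ are integers, so $\Ex[S]=1$ if $w$ is valid and
$\Ex[S]\le0$ otherwise.

Now draw $U$ uniformly from $\{0,\dots,4B-1\}$, using $3t+2$ fresh random
bits, and set $b=1$ exactly when $U<B-S$. As $B-S$ is an integer in $[0,2B]$,
we get $p_w=(B-\Ex[S])/(4B)\le\frac12$, and both claims follow.
\end{proof}

It remains to use this coin for randomized response~\cite{Warner}, as is done
with a different coin in~\cite{GNP}.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Membership was shown in Section~\ref{sec:upper}. For hardness, let $M$ refute
$L\in\conpsp$. Given $y$, construct the circuit that takes one input bit $z$,
draws a uniform $w\in\zo{k}$, tosses the coin $b$ for $w$, and returns
\[
\psi(z)=(w,\;z\oplus b).
\]
On the two inputs, an outcome beginning with $w$ has probabilities
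$2^{-k}p_w$ and $2^{-k}(1-p_w)$, in some order. Since $p_w\le\frac12$, these
are within a factor $3$ of each other exactly when $p_w\ge\frac14$, that is,
when $w$ is not valid. Hence $\psi$ is $\ln(3)$-differentially private if and
only if no transcript is valid, which holds if and only if $y\in L$.
\end{proof}

\subsection{Hardness by circuit shape and privacy level}

\paragraph{One output bit.}
The circuit above has one input bit. To have one output bit instead, make $w$
part of the input and let $\psi(w,z)=z\oplus b$. If no transcript is valid,
then both outcomes have probability in $[\frac14,\frac34]$ on every input, so
$\psi$ is $\ln(3)$-differentially private. If $w$ is valid, then
$1-p_w>3p_w$, and the neighbors $(w,0)$ and $(w,1)$ violate privacy.

\paragraph{Other values of $\eps$.}
Fix a rational $e^\eps>1$ and let $\theta=1/(1+e^\eps)<\frac12$. Let $K$ be
the least power of two with $\theta K\ge B$ and $(1-2\theta)K\ge B+1$. In
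Lemma~\ref{lem:coin}, draw $U$ from $\{0,\dots,K-1\}$ and set $b=1$ exactly
when $U<\lceil\theta K\rceil-S$. This threshold lies in $[0,(1-\theta)K]$, so
\[
p_w=\frac{\lceil\theta K\rceil-\Ex[S]}{K}\le1-\theta .
\]
By~\eqref{eq:key}, $p_w<\theta$ exactly when $w$ is valid. Since
$(1-\theta)/\theta=e^\eps$, the two probabilities $p_w$ and $1-p_w$ differ by
a factor greater than $e^\eps$ when $w$ is valid. For all other $w$ they lie
in $[\theta,1-\theta]$, where any two numbers are within that factor. Both
circuit shapes therefore give \conpsp-hardness for this $\eps$.

\section{The complexity of deciding approximate differential privacy}

Pure privacy detects whether a valid transcript exists. The parameter
$\delta$ can count the valid transcripts, because they all give the coin the
same bias.

\begin{theorem}\label{thm:approx}
\eddp{} is complete for \conpspsp. Hardness holds with $\eps=\ln 3$ and with
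$\delta$ given in the input.
\end{theorem}

We use the standard pointwise form of the definition, which also appears
in~\cite{GNP}.

\begin{reformulation}
The difference $\Pr[\psi(x)\in E]-e^\eps\Pr[\psi(x')\in E]$ is a sum over the
outcomes in $E$. It is largest for the event
$E_{x,x'}=\{o: vN_x(o)>uN_{x'}(o)\}$ that collects the positive terms, where
it equals
\[
\Delta(x,x')=\sum_{o}\max\bigl(0,\;\Pr[\psi(x)=o]-e^\eps\Pr[\psi(x')=o]\bigr).
\]
So $(\eps,\delta)$-differential privacy means that $\Delta(x,x')\le\delta$
for every ordered pair of neighbors.
\end{reformulation}

\subsection{\eddp{} is in \conpspsp}

Two \sharpp{} queries decide membership in $E_{x,x'}$. Hence
$|\{r:\psi(x'',r)\in E_{x,x'}\}|$ is a \spsp{} function of
$(\psi,u,v,x,x',x'')$. To refute privacy, guess neighboring $x,x'$ and query
this function at $x''=x$ and at $x''=x'$. The answers determine
$\Delta(x,x')$. Accept if it exceeds $\delta$.

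\subsection{\conpspsp-hardness of \eddp}

Let $M_0$ refute $L\in\conpspsp$, and fix an input $y$. We apply
Lemma~\ref{lem:coin} once for each level of counting.

\paragraph{The outer oracle.}
The proof of Lemma~\ref{lem:coin} uses $V$ only by evaluating it. It therefore
applies to $M_0$, and gives a coin that can be tossed in polynomial time with
a \sharpp{} oracle. Write $x$ for a transcript of $M_0$, and let $s$ now be the
number of random bits of this coin. Let $M$ be the machine that, on input
$(y,x)$, tosses the coin using its choice string as the random bits, and
accepts if the result is $0$. Let $A(x)$ be its number of accepting choice
strings. The coin shows $1$ with probability below $\frac14$ exactly when $x$
is valid, so
\begin{equation}\label{eq:outer}
y\in L\iff A(x)\le\tfrac34\,2^s\ \text{ for every }x.
\end{equation}

\paragraph{The inner oracle.}
The oracle of $M$ is in \sharpp, so Section~\ref{sec:hard} applies to $M$ on
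input $(y,x)$ as it stands. The parameters $k$ and $B$ depend only on $|y|$.
Write $b$ for the resulting coin and $p_{x,w}=\Pr[b=1]$. Construct the circuit
\[
\psi(x,z)=(w,\;z\oplus b),\qquad w\text{ uniform in }\zo{k},
\]
and take $e^\eps=3$. There are two kinds of distinct neighbors.

\begin{itemize}
\item \emph{They agree on $z$.} Since $B\ge8$, every $p_{x,w}$ lies in
$[\frac16,\frac12]$, and every $1-p_{x,w}$ lies in $[\frac12,\frac56]$.
Changing $x$ thus changes the probability of an outcome by a factor of at most
$3$, and $\Delta=0$.

\item \emph{They are $(x,0)$ and $(x,1)$, in either order.} Put $p=p_{x,w}$.
The two outcomes beginning with $w$ give the differences
\[
2^{-k}\bigl(p-3(1-p)\bigr)<0
\qquad\text{and}\qquad
2^{-k}\bigl((1-p)-3p\bigr)=2^{-k}(1-4p).
\]
The second equals $1/(2^kB)$ if $w$ is valid, and is at most $0$ otherwise.
There are $A(x)$ valid transcripts, so $\Delta=A(x)/(2^kB)$.
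\end{itemize}

Set $\delta=\frac34\,2^s/(2^kB)$. This rational has polynomial length, and it
lies in $(0,1)$ because $k\ge s$. By~\eqref{eq:outer}, $\psi$ is
$(\ln3,\delta)$-differentially private if and only if $y\in L$. This proves
Theorem~\ref{thm:approx}.\qed

\section{Related work}

The closest work is that of Gaboardi, Nissim and Purser~\cite{GNP}.
Theorem~\ref{thm:pure}, its refinement to the two circuit shapes, and the
upper bound in Theorem~\ref{thm:approx} are their results. We also take from
them the argument of Section~\ref{sec:upper}, and the idea of running
randomized response around flip probability $\frac14$ with the quantified
string placed in the output or in the input. They prove further results that
we do not revisit, on small circuit shapes and on approximating $\eps$ and
$\delta$.

Lemma~\ref{lem:coin} does the work of Tor\'an's theorem
$\npsp=\exists\mathbf{PP}$~\cite[Theorem~4.1]{Toran}, and its ingredients have
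precedents. Guessing the oracle answers and checking them afterwards is the
usual approach to that theorem, and Monniaux~\cite{Monniaux} performs the
check with a quadratic polynomial in one packed count. Expressing several
equalities by a sum of squares is a standard use of the closure properties of
gap functions, developed by Fenner, Fortnow and Kurtz~\cite{FFK}. Estimating a
squared mean by a product of independent samples is classical in statistics.
A related idea appears in the rational proofs of Azar and Micali~\cite{AM},
where a quadratic scoring rule makes the true value of a \sharpp{} function
maximize an expected reward. Our contribution is to combine these ideas into a
single coin, so that the intermediate problems disappear, and to observe that
this coin makes $\delta$ count accepting computations. We are not aware of an
earlier proof of the lower bound in Theorem~\ref{thm:approx}.

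Several nearby problems have also been classified. Optimal composition of
privacy parameters is \sharpp-complete~\cite{MV}. The majority problem for
probabilistic programs over a fixed finite field is
$\mathbf{coNP}^{\mathbf{PP}}$-complete~\cite{BJK}. For Boolean programs with
loops, Bun, Gaboardi and Glinskih~\cite{BGG} show that verifying differential
privacy is $\mathbf{PSPACE}$-complete. On the algorithmic side, Cheng, Lin and
Jiang~\cite{CLJ} check pure privacy using stochastic satisfiability with
signed weights.

\section{Conclusions and future work}

\paragraph{Verifying loop-free programs.}
Identity~\eqref{eq:key} turns a computation with a counting oracle directly
into a randomized response mechanism. One application shows that deciding
pure differential privacy is \conpsp-hard. Two applications show that deciding
approximate differential privacy is \conpspsp-hard. Both bounds are tight.

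\paragraph{Approximating the privacy parameters.}
A valid transcript puts our coin only exponentially little below the privacy
threshold. The argument therefore says nothing about estimating $\eps$ or
$\delta$ to constant accuracy, which is shown to be $\mathbf{NP}$-hard and
$\mathbf{coNP}$-hard in~\cite{GNP}. Classifying that problem would need a
different construction.

\end{document}
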